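\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional points]{A short proof of Kurka's theorem on exceptional points for the Lebesgue density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurka determined the supremum of the numbers $\delta$ such that every non-trivial measurable subset of the line has a point where both the set and its complement have lower density at least $\delta$. It is the real root $0.268486\ldots$ of $8x^3+8x^2+x-1$. We give a short proof of this theorem.
\end{abstract}
\maketitle

\section{Introduction and main result}

By Lebesgue's theorem, a measurable set $S\subset\mathbb R$ has density $0$ or $1$ at almost every point. The remaining points are called \emph{exceptional}. They always exist if $S$ is \emph{non-trivial}, that is, if neither $S$ nor its complement is null. To quantify this, write $|\cdot|$ for Lebesgue measure and call $s$ \emph{$\delta$-exceptional} for $S$ if
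$$\delta\le\liminf_{r\to0+}\frac{|S\cap(s-r,s+r)|}{2r}\le\limsup_{r\to0+}\frac{|S\cap(s-r,s+r)|}{2r}\le1-\delta .$$
Let $\delta_{\mathcal H}$ be the supremum of those $\delta$ for which every non-trivial set has a $\delta$-exceptional point.

The study of this constant began with Kolyada \cite{kolyada}, who placed it between $1/4$ and $(\sqrt{17}-3)/4$. Szenes \cite{szenes} narrowed the range to
$$0.2629\ldots\le\delta_{\mathcal H}\le0.2718\ldots,$$
and Cs\"ornyei, Grahl and O'Neil \cite{cgo} lowered the upper estimate to $0.2710\ldots$\,. The exact value was found by Kurka \cite{kurka}.

\begin{theorem}[Kurka]\label{main}
The constant $\delta_{\mathcal H}$ equals the unique real root $\zeta=0.268486\ldots$ of $8x^3+8x^2+x-1$.
\end{theorem}

Kurka's paper runs to sixty journal pages, most of them spent on the inequality $\delta_{\mathcal H}\ge\zeta$. We know of no other proof, and our purpose is to give a short one. Section \ref{notes} says what we take from earlier work and what is new. The only result used without proof is the discrete form of the problem, which Szenes derived from an idea of Laczkovich and which is also the starting point of \cite{cgo} and \cite{kurka}.

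A \emph{colouring} divides $\mathbb R$ into finitely many non-degenerate intervals, its \emph{pieces}, painted alternately black and white. The points where the colour changes are its \emph{endpoints}; their own colour is immaterial. A colouring is a \emph{configuration} if its two unbounded pieces have different colours. We write $B(J)$ and $W(J)$ for the measures of the black and white parts of $J$, and $B(a,b)$, $W(a,b)$ when $J=(a,b)$.

Let $0<\delta<1/2$. A non-degenerate bounded interval $J$ is \emph{dark} if $W(J)\le\delta|J|$ and \emph{light} if $B(J)\le\delta|J|$. An endpoint is \emph{bad} if it is the centre of a dark or a light interval. A \emph{counterexample} is a configuration all of whose endpoints are bad.

\begin{proposition}[{Szenes \cite[Proposition 3]{szenes}}]\label{restatement}
The constant $\delta_{\mathcal H}$ is the infimum of those $\delta\in(0,1/2)$ for which a counterexample exists.
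\end{proposition}

Strict inequalities in the definitions of dark and light would give the same infimum. A counterexample remains one when $\delta$ increases, so we may assume throughout that
$$0.268\le\delta\le0.269 .$$
Theorem \ref{main} then follows from Propositions \ref{restatement}, \ref{upper} and \ref{lower}.

We use the constants
$$\gamma=\frac{2\delta}{1-2\delta},\qquad \eta=\frac{1+\delta}{1-\delta},\qquad \kappa=\frac{(1-\delta)(1+2\delta)}{1+3\delta}.$$
The cubic enters through the identity
\begin{equation}\label{cubic}
\frac{4\delta^2}{1-2\delta}-\kappa=\frac{8\delta^3+8\delta^2+\delta-1}{(1-2\delta)(1+3\delta)} .
\end{equation}
In our range, $1<\gamma<1.17$ and $\eta>1.73$, whence
\begin{equation}\label{num}
2\gamma\delta<1-\delta,\qquad 2\delta+\gamma<\eta,\qquad \gamma(2\gamma-\eta)<1,\qquad 4\delta(1-\delta)\gamma<1 .
\end{equation}

\section{Upper bound}

The example in this section is Kurka's \cite[Section 2]{kurka}. It refines the constructions of \cite{szenes} and \cite{cgo}.

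\begin{proposition}\label{upper}
If $\delta>\zeta$, then a counterexample exists.
\end{proposition}

\begin{proof}
Put $a=(1+2\delta-4\delta^2)/2$, so that $0.62<a<0.63$. Take six consecutive pieces, alternately black and white and starting with black, of lengths
$$1,\quad 2\delta,\quad a,\quad 4\delta^2,\quad a,\quad 2\delta .$$
The proportion of black in this block is $\kappa$. Repeat the block $n$ times and append a black piece of length $1$. Every endpoint in the interior of the resulting pattern is the centre of a dark interval contained in the pattern:
\begin{center}
\begin{tabular}{l|c|c}
lengths of the two adjacent pieces & radius & white measure\\ \hline
$1$ and $2\delta$ & $1$ & $2\delta$\\
$a$ and $2\delta$ & $1+2\delta$ & $2\delta+4\delta^2$\\
$a$ and $4\delta^2$ & $a$ & $4\delta^2$
\end{tabular}
\end{center}
The proportion $\kappa_n$ of black in the pattern tends to $\kappa>1-2\delta$. By \eqref{cubic}, we can fix $n$ with $1-2\delta<\kappa_n<4\delta^2/(1-2\delta)$.

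Let $m=\kappa_n-1+2\delta\in(0,1)$. Place a scaled copy of the pattern on $(m,m+1)$, paint $(-\infty,0)$ black and paint the rest white. Three endpoints remain to be checked. The interval $(m-1,m+1)$ has white measure $m+1-\kappa_n=2\delta$, so it is dark, and hence so is $(-1,1)$. The interval $(0,2m+2)$ is light, because its black measure is $\kappa_n<2\delta(2\delta+\kappa_n)=\delta(2m+2)$.
\end{proof}

\section{Informal notes on the lower bound}\label{notes}

The lower bound has three steps. Section \ref{minimal} turns a counterexample with the fewest endpoints into an interval $[v,w]$ in which the proportion of black is at most $4\delta^2/(1-2\delta)$. Section \ref{separation} shows that suitable intervals with little black are covered by two dark intervals whose centres are far apart. Section \ref{final} covers $[v,w]$ by a chain of such pairs and deduces that the proportion of black is at least $\kappa$.

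This plan is Kurka's, and its first step rests on Szenes's use of a minimal counterexample. Lemmas \ref{descent} and \ref{crossing} are versions of \cite[Lemmas 4.6 and 5.3]{kurka}, and the estimates in Lemma \ref{reduction} go back to \cite{szenes}. Lemma \ref{seplemma} is a weaker form of \cite[Lemma 6.1]{kurka}, and its first case is proved as it is there. Building the chain in three passes and summing over blocks of its links are ideas from \cite[Section 7]{kurka}.

The savings come from three changes. First, we estimate the density on $[v,w]$ directly, using the fact that the two end links of the chain need no separation of centres. This removes the successive modifications of the counterexample and the periodic ``$\delta$-good sets'' of \cite{kurka}. Second, the chain uses only intervals whose ends are record points of one function $h$. For these, a double count replaces most of the case analysis in \cite[Section 6]{kurka}. Third, we choose intervals with extremal centres. An exchange argument then puts their ends in the right order, and the density estimate reduces to three short inequalities.

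\section{Minimal counterexamples}\label{minimal}

From now on we suppose that a counterexample exists, and we let $N$ be the least number of endpoints of a counterexample.

Given a colouring, let $h$ be a continuous function with slope $1$ on the white pieces and slope $-\gamma$ on the black ones. For $a\le b$,
$$h(b)\le h(a)\iff W(a,b)\le\gamma B(a,b)\iff W(a,b)\le2\delta(b-a).$$
An interval with ends $a<b$ is a \emph{descent} if $h(a)\ge h(y)\ge h(b)$ for all $y\in[a,b]$.

For a bad endpoint $x$, let $I(x)$ be the smallest dark or light open interval centred at $x$. It exists because sufficiently small intervals centred at $x$ are exactly half black.

\begin{lemma}\label{descent}
If $I(x)$ is dark, then it is a descent. In particular, it begins and ends with black. The same holds for a light $I(x)$ with the colours exchanged.
\end{lemma}

\begin{proof}
Let $I(x)=(a,b)$ and $a\le y<b$. If $y\le x$, then
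$$W(y,b)\le W(a,b)\le2\delta(b-x)\le2\delta(b-y).$$
If $y>x$, then $(2x-y,y)$ is not dark, so the rest of $I(x)$ has white measure at most $2\delta(b-y)$. In both cases $h(b)\le h(y)$. The inequality $h(y)\le h(a)$ is symmetric.
\end{proof}

\begin{lemma}\label{crossing}
Consider a colouring all of whose endpoints are bad. Let $p\le q$ be endpoints such that $[p,q]$ contains fewer than $N$ endpoints. Then there is an endpoint $x\in[p,q]$ such that $I(x)$ is dark and contains $q$, or is light and contains $p$. There is also one such that $I(x)$ is dark and contains $p$, or is light and contains $q$.
\end{lemma}

\begin{proof}
Repaint $(-\infty,p)$ black and $(q,\infty)$ white. We obtain a configuration whose endpoints are among the old endpoints in $[p,q]$. By the definition of $N$, one of them, $x$, is no longer bad. A dark interval to the left of $q$ stays dark, and a light interval to the right of $p$ stays light. Hence the original $I(x)$ is as required. For the second assertion, repaint with the opposite colours.
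\end{proof}

\begin{lemma}\label{reduction}
There are a colouring $H$ and points $v<w$ such that:
\begin{itemize}
\item[(i)] $H$ is black outside $(v,w)$ and has fewer than $N$ endpoints, all of them bad;
\item[(ii)] among the intervals $I(x)$ there are dark ones $(v,v')$ and $(w',w)$ contained in $(v,w)$, and every $I(x)$ that meets $[v',w']$ is contained in $(v,w)$;
\item[(iii)] $B(v,w)\le\frac{4\delta^2}{1-2\delta}(w-v)$.
\end{itemize}
Here $[v',w']$ is empty if $v'>w'$.
\end{lemma}

\begin{proof}
Take a counterexample $C$ with $N$ endpoints. Clearly $N>1$, so after an affine change we may assume that its first endpoint is $0$, its last is $1$, and $(-\infty,0)$ is black. By Lemma \ref{descent}, no light $I(x)$ contains $0$ and no dark $I(x)$ contains $1$.

Let $q$ be the last point at which $h$ attains its minimum over $\mathbb R$. It is an endpoint. If $q<1$, then Lemma \ref{crossing} with $p=0$ gives a dark $I(x)$ containing $q$, and its right end contradicts the choice of $q$. So $q=1$, that is,
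$$W(b,1)\le2\delta(1-b)\qquad\text{for all } b\le1.$$
In particular $W(0,1)\le2\delta$. Moreover, if a dark $I(x)=(a,b)$ is not contained in $(0,1)$, then $a<0$ and
$$W(0,1)\le W(a,b)+W(b,1)\le2\delta(b-x)+2\delta(1-b)=2\delta(1-x).$$
Symmetrically, $B(0,1)\le2\delta$, and $B(0,1)\le2\delta x$ whenever a light $I(x)$ is not contained in $(0,1)$. Put
$$\alpha=1-\frac{W(0,1)}{2\delta},\qquad \beta=\frac{B(0,1)}{2\delta}.$$
Then $(\alpha,\beta)\subset(0,1)$ has length $(1-2\delta)/(2\delta)$, and $I(x)\subset(0,1)$ for every endpoint $x\in(\alpha,\beta)$. Such endpoints exist, since $\beta-\alpha>2\delta$ while each colour has measure at most $2\delta$ in $(0,1)$.

Among the endpoints $x\in(\alpha,\beta)$, choose $x_0$ and $x_1$ so that $I(x_0)=(v,v')$ reaches furthest to the left and $I(x_1)=(w',w)$ furthest to the right. The facts just obtained are symmetric in the colours, so we may exchange the colours if necessary and assume that $I(x_0)$ is dark. Form $H$ by repainting $(-\infty,v)$ black, and $(w,\infty)$ black or white according as $I(x_1)$ is dark or light. By Lemma \ref{descent}, the endpoints of $H$ are the endpoints of $C$ in $(v,w)$, so there are fewer than $N$ of them.

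For an endpoint $x\in[x_0,x_1]$, the interval $I(x)\subset(v,w)$ is unchanged. For an endpoint $x<x_0$ of $H$, the translate of $I(x_0)$ centred at $x$ is dark, because its part outside $I(x_0)$ is black. Thus $x$ is bad in $H$, and its interval $I(x)$ in $H$ ends before $v'$. Likewise, an endpoint $x>x_1$ is bad in $H$ and $I(x)$ begins after $w'$. By the definition of $N$, the colouring $H$ cannot be a configuration, so $I(x_1)$ is dark. This proves (i) and (ii).

Finally, if $\alpha<v$, then $C$ has no endpoint in $(\alpha,v]$, so $(\alpha,v)$ is black in $C$. Similarly $(w,\beta)$ is black in $C$ if $w<\beta$. Hence the proportion of black in $(v,w)$ does not exceed that in $(v,w)\cup(\alpha,\beta)$, which is at most $2\delta/(\beta-\alpha)$. This is (iii).
\end{proof}

\section{A separation property}\label{separation}

In the rest of the paper, all notation refers to the colouring $H$. No light $I(x)$ contains the first or the last endpoint of $H$, so Lemma \ref{crossing} yields:
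\begin{equation}\label{sides}
\begin{gathered}
\text{every endpoint $q$ lies in a dark $I(x)$ with $x\le q$}\\
\text{and in a dark $I(y)$ with $y\ge q$.}
\end{gathered}
\end{equation}

Call a point $a$ a \emph{top} if $h(y)\le h(a)$ for all $y\ge a$, and call $b$ a \emph{bottom} if $h(y)\ge h(b)$ for all $y\le b$. Tops and bottoms form closed sets. We shall use two immediate consequences of the definitions. An interval that begins at a top or ends at a bottom satisfies $W\le\gamma B$. If a closed descent contains a top, then its left end is a top; if it contains a bottom, then its right end is a bottom.

For an interval $G$, put
$$g(G)=W(G)-\eta B(G).$$

\begin{lemma}\label{seplemma}
Let $G=[p,q]$, where $p$ is a bottom, $q$ is a top and $g(G)>0$. Then there are endpoints $x,y$ with $y-x\ge g(G)$ such that $I(x)$ and $I(y)$ are dark and contain $G$.
\end{lemma}

\begin{proof}
Let $s$ be the last point of $G$ at which $h$ attains its minimum over $G$, and let $t$ be the first point of $G$ at which it attains its maximum over $G$. Then $s$ is a bottom and $t$ is a top. Since $h(q)-h(p)\ge g(G)>0$, we have $s<q$, $t>p$ and $s\ne t$. It follows that $s$ and $t$ are endpoints. By Lemma \ref{descent},
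\begin{equation}\label{reach}
\text{a dark $I(x)$ containing $s$ contains $q$, and one containing $t$ contains $p$.}
\end{equation}

Suppose first that $s<t$. By \eqref{sides}, there are dark intervals $I(x)\ni s$ and $I(y)\ni t$ with $x\le s$ and $y\ge t$. Applying \eqref{reach} twice, we see that each of them contains $G$. Also
$$y-x\ge t-s\ge h(t)-h(s)\ge h(q)-h(p)\ge g(G).$$

Now suppose that $t<s$. For $c\le t$ and $d\ge s$, both $(c,s)$ and $(t,d)$ satisfy $W\le\gamma B$. Adding the two inequalities gives
\begin{equation}\label{double}
W(c,d)+W(t,s)\le\gamma\bigl(B(c,d)+B(t,s)\bigr).
\end{equation}
Let $\mathcal L$ be the finite family consisting of the light intervals $I(x)$ and the open white pieces.

\smallskip
1) \emph{The family $\mathcal L$ does not cover $[t,s]$.} Otherwise take a minimal subcover $L_1,\dots,L_k$, with union $(c,d)$. No point lies in three of these intervals. Only one of them contains $t$ and only one contains $s$, so no point outside $[t,s]$ lies in two. As they are light, \eqref{double} gives
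$$\sum_j W(L_j)\le W(c,d)+W(t,s)\le2\gamma\sum_j B(L_j)\le\frac{2\gamma\delta}{1-\delta}\sum_j W(L_j),$$
contrary to \eqref{num}.

Let $z\le z'$ be the first and last points of $[t,s]$ not covered by $\mathcal L$. If $z>t$, then $z$ is the right end of a member of $\mathcal L$, so it has white on its left, and it is not interior to a white piece. Thus $z$ is an endpoint in any case, and similarly so is $z'$. Lemma \ref{crossing} now provides $x\in[t,z]$ and $y\in[z',s]$ such that $I(x)$ and $I(y)$ are dark, $t\in I(x)$ and $s\in I(y)$.

\smallskip
2) \emph{Both intervals contain $G$.} By symmetry and \eqref{reach}, it suffices to show that $s\in I(x)$. Suppose that $I(x)$ ends at $b\le s$. It contains $p$ by \eqref{reach}, so
$$W(p,t)+W(t,b)\le2\delta(b-x)\le2\delta\bigl(B(t,b)+W(t,b)\bigr).$$
Hence $W(p,t)\le2\delta B(G)$. Since $t$ is a top, $W(t,q)\le\gamma B(G)$. By \eqref{num}, we get $W(G)\le\eta B(G)$, contrary to $g(G)>0$.

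\smallskip
3) \emph{The centres are far apart.} Let $h^*$ be defined like $h$, with the colours exchanged. The members of $\mathcal L$ are descents for $h^*$, they cover $[t,z)$, and none contains $z$. So the last point of $[t,z]$ at which $h^*$ is smallest must be $z$. This gives $B(t,z)\le\gamma W(t,z)$, and symmetrically $B(z',s)\le\gamma W(z',s)$. Therefore
$$y-x\ge B(z,z')\ge B(t,s)-\gamma W(t,s).$$
On the other hand, \eqref{double} with $c=p$, $d=q$, together with $B(G)\ge B(t,s)$, gives
$$g(G)\le(2\gamma-\eta)B(t,s)-W(t,s).$$
Multiplying by $\gamma>1$ and using \eqref{num}, we obtain
$$g(G)\le\gamma g(G)\le B(t,s)-\gamma W(t,s)\le y-x.\qedhere$$
\end{proof}

\section{Lower bound}\label{final}

\begin{lemma}\label{density}
We have $B(v,w)\ge\kappa(w-v)$.
\end{lemma}

We prove this by means of two claims. They involve the additive interval functions
$$e(J)=\delta|J|-W(J),\qquad f(J)=(1+3\delta)\bigl(B(J)-\kappa|J|\bigr).$$
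An interval is dark exactly when $e\ge0$, and our goal is $f([v,w])\ge0$.

Let $\mathcal D$ be the family of closed dark intervals in $[v,w]$ that begin at a top and end at a bottom.

\begin{claim}\label{chain}
There are $n\ge1$ and points
$$q_{i-1}\le a_i\le p_i<q_i\le b_i\le p_{i+1}\qquad(1\le i\le n),$$
with $q_0=p_1=v$ and $q_n=p_{n+1}=w$, such that $I_i=[q_{i-1},b_i]$ and $J_i=[a_i,p_{i+1}]$ belong to $\mathcal D$, and the distance between their centres is at least $g([p_i,q_i])$.
\end{claim}

\begin{proof}
By \eqref{sides} and Lemma \ref{descent}, every white piece lies in a dark $I(x)$. So Lemma \ref{reduction}(ii) shows that $[v,w]$ is covered by finitely many closed dark descents contained in it: $[v,v']$, $[w',w]$, the closures of some intervals $I(x)$, and the closed black pieces cut down to $[v,w]$. Take a minimal subcover. Its consecutive members intersect, $v$ is a bottom and $w$ is a top. Passing along the subcover in both directions, we see that all its members belong to $\mathcal D$. In particular, $v$ is a top and $w$ is a bottom, and hence $[v,v'],[w',w]\in\mathcal D$.

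We make three passes. The extremal choices in them exist by compactness.

\emph{First pass.} Put $t_1=v$ and $t_{i+1}=\max\{b:[a,b]\in\mathcal D,\ a\le t_i\}$. Since finitely many members of $\mathcal D$ cover $[v,w]$, we obtain $t_1<\dots<t_{n+1}=w$ for some $n$. Each $[t_i,t_{i+1}]$ lies in a member of $\mathcal D$.

\emph{Second pass.} Put $q_n=w$. Given $q_i\in(t_i,t_{i+1}]$, let $I_i=[q_{i-1},b_i]$ have the leftmost centre among the members of $\mathcal D$ containing $[t_i,q_i]$. If $i>1$, then $q_{i-1}\in(t_{i-1},t_i]$, because $b_i>t_i$. At the last step $q_0=v$.

\emph{Third pass.} Put $p_1=v$. Given $p_i\in[q_{i-1},t_i]$, let $J_i=[a_i,p_{i+1}]$ have the rightmost centre among the members of $\mathcal D$ containing $G_i=[p_i,q_i]$. There are such members, for instance $I_i$. We have $p_{i+1}\in[q_i,t_{i+1}]$, because $a_i\le t_i$. At the last step $p_{n+1}=w$.

To check the order of the points, note that
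$$e([q_{i-1},p_{i+1}])+e([a_i,b_i])=e(I_i)+e(J_i)\ge0 .$$
So one of the two intervals on the left belongs to $\mathcal D$. It contains $G_i\supset[t_i,q_i]$, so its centre is neither to the left of the centre of $I_i$ nor to the right of the centre of $J_i$. For either interval, this says that $q_{i-1}\le a_i$ and $b_i\le p_{i+1}$.

For the distance between the centres we may assume that $g(G_i)>0$. Then $1<i<n$, since $G_1$ begins at a top and $G_n$ ends at a bottom. The choices of $J_1$ and $I_n$ give $p_2\ge v'$ and $q_{n-1}\le w'$, so $G_i\subset[v',w']$. Apply Lemma \ref{seplemma} to $G_i$. The two resulting intervals lie in $(v,w)$ by Lemma \ref{reduction}(ii). They are descents containing the bottom $p_i$ and the top $q_i$, so their closures belong to $\mathcal D$. By extremality, the centres of $I_i$ and $J_i$ are at least as far apart as theirs.
\end{proof}

Divide $U_i=[q_{i-1},p_{i+1}]$ into five consecutive, possibly degenerate, parts
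$$X_i=[q_{i-1},a_i],\quad Q_i=[a_i,p_i],\quad G_i=[p_i,q_i],\quad P_i=[q_i,b_i],\quad Y_i=[b_i,p_{i+1}].$$
The first four make up $I_i$ and the last four make up $J_i$. The distance between the centres of $I_i$ and $J_i$ is $(|X_i|+|Y_i|)/2$. Put $\sigma_i=f(U_i)+f(G_i)$. The intervals $U_i$ and $G_i$ together cover $[v,w]$ exactly twice, apart from finitely many points, so
\begin{equation}\label{sum}
2f([v,w])=\sigma_1+\dots+\sigma_n .
\end{equation}

\begin{claim}\label{three}
For each $i$, with the index omitted,
\begin{align}
\sigma&\ge(1-\delta)\bigl[W(Q)-W(X)\bigr]+(1-\delta)W(P),\label{A}\\
\sigma&\ge(1-\delta)\bigl[W(Q)-W(X)\bigr]+\delta\bigl[2\delta B(Y)-B(P)\bigr],\label{B}\\
\sigma&\ge\delta\bigl[B(X)-2\delta B(Q)\bigr]+\delta\bigl[B(Y)-2\delta B(P)\bigr].\label{C}
\end{align}
The mirror images of \eqref{A} and \eqref{B}, in which $X,Q$ are interchanged with $Y,P$, also hold.
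\end{claim}

\begin{proof}
Expansion gives $f=2\delta(1+\delta)B-(1-\delta)(1+2\delta)W$, and hence
$$f=(1+2\delta)e+\delta B=(2+2\delta)e+(1-\delta)W,\qquad f+(1-\delta)W=-2\delta(1-\delta)g .$$
We have $\sigma=f(I)+f(J)-f(Q)-f(P)$. Now $f\ge\delta B$ on the dark intervals $I$ and $J$, while $f\le2\delta(1+\delta)B$ on $Q$ and $P$. This proves \eqref{C}.

The identities above also give
$$\sigma=(2+2\delta)e(U)+(1-\delta)\bigl[W(X)+W(Q)+W(P)+W(Y)-2\delta g(G)\bigr].$$
Since $J$ is dark, $e(U)\ge e(X)$, so $W(X)\ge\delta|X|-e(U)$. Likewise $e(U)\ge e(Y)$ and $W(Y)\ge\delta|Y|-e(U)$. Put $g^+=\max\{g(G),0\}$ and $\Delta=|X|+|Y|-2g^+$. Then $\Delta\ge0$ by Claim \ref{chain}, and
\begin{equation}\label{base}
\sigma\ge4\delta e(U)+(1-\delta)\bigl[W(Q)+W(P)+\delta\Delta\bigr].
\end{equation}
As $X$ begins at a top, $W(X)\le2\delta|X|$, and so $e(U)\ge e(X)\ge-W(X)/2$. Since $2\delta<1-\delta$, inequality \eqref{A} follows from \eqref{base}.

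For \eqref{B}, write $4\delta=(4\delta-2\delta^2)+2\delta^2$. Using $e(U)\ge-W(X)/2$ on the first term and $e(U)\ge e(Y)$ on the second, we get from \eqref{base}
$$\sigma\ge(1-\delta)\bigl[W(Q)-W(X)\bigr]+2\delta^2e(Y)+\delta(1-\delta)\Delta .$$
As $G\cup P$ ends at a bottom, $W(G)\le\gamma B(G)+\gamma B(P)$, so $g^+\le\gamma B(P)$. Therefore $|Y|\le\Delta+2\gamma B(P)$, and the last inequality in \eqref{num} gives
$$2\delta^2B(Y)=2\delta^2e(Y)+2\delta^2(1-\delta)|Y|\le2\delta^2e(Y)+\delta(1-\delta)\Delta+\delta B(P).$$
This proves \eqref{B}. The properties we used are symmetric under reflection, so the mirror images follow in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
For $0<i<n$, the interval $[q_i,p_{i+1}]$ is divided both into $P_i,Y_i$ and into $X_{i+1},Q_{i+1}$. Call $i$ a \emph{cut} if $a_{i+1}\le b_i$. Then
\begin{align}
X_{i+1}\subset P_i\ \text{ and }\ Y_i\subset Q_{i+1}&\qquad\text{if $i$ is a cut,}\label{cut}\\
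X_{i+1}\supset P_i\ \text{ and }\ Y_i\supset Q_{i+1}&\qquad\text{otherwise.}\label{nocut}
\end{align}
Count $0$ and $n$ as cuts too. We show that, for consecutive cuts $j-1<k$,
\begin{equation}\label{block}
\sigma_j+\dots+\sigma_k\ge(1-\delta)\bigl[W(Q_j)-W(X_j)+W(P_k)-W(Y_k)\bigr].
\end{equation}
If $k=j$, use \eqref{A}. If $k=j+1$, use \eqref{A} for $j$ and its mirror image for $k$. If $k\ge j+2$, use \eqref{B} for $j$, its mirror image for $k$, and \eqref{C} for the indices in between. Apart from the right-hand side of \eqref{block}, the sum of these bounds contains, for each $j\le i<k$, a term equal to $\delta$ times
\begin{align*}
&2\delta B(Y_i)-B(P_i)+B(X_{i+1})-2\delta B(Q_{i+1})&&\text{if } i=j,\\
&B(Y_i)-2\delta B(P_i)+B(X_{i+1})-2\delta B(Q_{i+1})&&\text{if } j<i<k-1,\\
&B(Y_i)-2\delta B(P_i)+2\delta B(X_{i+1})-B(Q_{i+1})&&\text{if } i=k-1.
\end{align*}
All these terms are non-negative by \eqref{nocut}, so \eqref{block} holds.

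Now add the inequalities \eqref{block} over all pairs of consecutive cuts. The intervals $X_1,Q_1,P_n,Y_n$ are degenerate, and each cut $0<i<n$ contributes
$$(1-\delta)\bigl[W(P_i)-W(X_{i+1})+W(Q_{i+1})-W(Y_i)\bigr],$$
which is non-negative by \eqref{cut}. By \eqref{sum}, $f([v,w])\ge0$.
\end{proof}

\begin{proposition}\label{lower}
If a counterexample exists, then $\delta\ge\zeta$.
\end{proposition}

\begin{proof}
Lemmas \ref{reduction}(iii) and \ref{density} give $\kappa\le4\delta^2/(1-2\delta)$. By \eqref{cubic}, this means that $8\delta^3+8\delta^2+\delta-1\ge0$.
\end{proof}

\end{document}
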